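\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dchi}{\vec\chi}
\begin{document}
\begin{frontmatter}
\title{High-chromatic hypergraphs with a $3$-colorable product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhu conjectured in 1992 that the categorical product of two hypergraphs is
$c$-colorable only if one of the factors is. For $c\le2$ this is elementary,
and for $c\ge4$ it fails already for graphs. For $c=3$ it is true for graphs,
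by a theorem of El-Zahar and Sauer. We settle the case $c=3$ for hypergraphs
in the negative: for every $r\ge3$, there are $r$-uniform hypergraphs of
arbitrarily large chromatic number whose product has chromatic number $3$.
We also settle the two remaining cases of the corresponding problem for
acyclic colorings, by constructing oriented graphs of arbitrarily large
dichromatic number whose product has dichromatic number $2$. Both values are
best possible. In each construction, the vertices of one factor are points of
a sphere that assign signs to the other factor, and the colors near the
vanishing signs are chosen by continuous interpolation.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Hypergraphs and digraphs in this paper are finite. Every edge of a hypergraph
has at least two vertices, and digraphs have no loops. A hypergraph is
\emph{$r$-uniform} if all its edges have $r$ vertices. A vertex coloring is
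\emph{proper} if no edge is monochromatic, and $\chi(G)$ is the least number
of colors in a proper coloring of $G$. The \emph{categorical product}
$G\times H$ of two hypergraphs has vertex set $V(G)\times V(H)$. A set of
vertices is an edge of $G\times H$ if its first projection is an edge of $G$
and its second projection is an edge of $H$. When $G$ and $H$ are graphs, the
minimal edges of $G\times H$ form the usual categorical product, so the two
products have the same proper colorings.

A proper coloring of either factor lifts to the product. Hence
$\chi(G\times H)\le\min\{\chi(G),\chi(H)\}$, and
Hedetniemi~\cite{Hedetniemi} conjectured that equality holds for graphs.
El-Zahar and Sauer~\cite{ES} proved that a product of two graphs is
$3$-colorable only if one factor is. Shitov~\cite{Shitov} found the first
counterexample to the conjecture in 2019. After a series of improvements,
ending with that of Tardif~\cite{Tardif}, counterexamples are known for every
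number of colors from four on; see the survey~\cite{ZhuSurvey}.
Poljak and R\"odl~\cite{PR} asked whether the chromatic number of the product
must at least tend to infinity with those of the factors. In 2026,
Raanes~\cite{Raanes} announced a negative answer with $4$-chromatic products.
Zeiss~\cite{Zeiss} reports a corrected version of that argument, in which the
products are $5$-colorable.

Zhu extended Hedetniemi's conjecture to hypergraphs. We state his conjecture
separately for each number $c$ of colors.

\begin{conjecture}[Zhu \cite{Zhu}]
\label{conj:Zhu}
If $G$ and $H$ are hypergraphs with $\chi(G)>c$ and $\chi(H)>c$, then
$\chi(G\times H)>c$.
\end{conjecture}

Hajiabolhassan and Meunier~\cite{HM} verified it when the factors are the
usual Kneser hypergraphs. It holds for $c\le2$ by an elementary argument
(Proposition~\ref{prop:two}), and the counterexamples for graphs refute it
for $c\ge4$. This leaves $c=3$, where the theorem of El-Zahar and Sauer shows
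that no pair of graphs is a counterexample.

A parallel problem concerns acyclic colorings. The \emph{dichromatic number}
$\dchi(D)$ of a digraph $D$, introduced by Neumann-Lara~\cite{NL}, is the
least number of colors in a vertex coloring with no monochromatic directed
cycle. An \emph{oriented graph} is a digraph with no directed cycle of length
two. The product $D\times F$ has vertex set $V(D)\times V(F)$, with an arc
$(u,x)\to(v,y)$ whenever $u\to v$ in $D$ and $x\to y$ in $F$. The following
directed form of Hedetniemi's conjecture is considered in~\cite{CS,HP}.

\begin{conjecture}
\label{conj:directed}
If $D$ and $F$ are digraphs with $\dchi(D)>c$ and $\dchi(F)>c$, then
$\dchi(D\times F)>c$.
\end{conjecture}

This holds for $c=1$, since traversing a directed cycle in each factor
simultaneously gives a closed walk in the product. Replacing the edges of the
graph counterexamples by pairs of opposite arcs refutes it for $c\ge4$. Here
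the cases $c=2$ and $c=3$ are left.

We show that all the remaining cases of both conjectures are false, even when
the chromatic or dichromatic numbers of the factors are arbitrarily large; see
Theorems~\ref{thm:hyper} and~\ref{thm:directed}. Thus
Conjecture~\ref{conj:Zhu} is true exactly for $c\le2$, and
Conjecture~\ref{conj:directed} is true exactly for $c=1$. The closest earlier
result is that of Raanes, which already implies an unbounded gap in both
settings. The new point is that the product can be colored with fewer than
four colors, which is impossible for high-chromatic graphs. Our proofs do not
use his result.

The method comes from the work of Chen, van der Holst, and Wang~\cite{CHW} on
complete pairs in tournaments. They regard the vertices of one part as sign
functions on a graph of large girth and large chromatic number. For sign
functions given by hyperplanes in general position, only a few signs vanish at
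a time. The corresponding vertices then induce a bipartite graph, and a proper
$2$-coloring of it supplies the missing signs. We use the same combination of
general position and girth, with two changes. First, the missing colors are
chosen continuously, so that the choices at nearly antipodal points are
compatible. Second, the signs are attached to whole copies of a smaller
example, in a recursion of the type introduced by Zykov~\cite{Zykov} and
Tutte~\cite{Descartes}. For digraphs, a long directed cycle takes the place of
the graph of large girth.

Section~\ref{sec:construction} states the two theorems and two technical
lemmas, proves the positive result for two colors, and derives the theorems
from the lemmas. Section~\ref{sec:proofs} contains the auxiliary results and
the proofs of the lemmas.

\section{The constructions}
\label{sec:construction}

Our two main results are the following.

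\begin{theorem}
\label{thm:hyper}
For all integers $r\ge3$ and $n\ge3$, there are $r$-uniform hypergraphs $G$
and $H$ such that
$$
 \chi(G)\ge n,\qquad \chi(H)\ge n,\qquad\text{and}\qquad \chi(G\times H)=3.
$$
\end{theorem}

\begin{theorem}
\label{thm:directed}
For every integer $n\ge2$, there are oriented graphs $D$ and $F$ such that
$$
 \dchi(D)\ge n,\qquad \dchi(F)\ge n,\qquad\text{and}\qquad
 \dchi(D\times F)=2.
$$
\end{theorem}

For edges $e\in E(G)$ and $f\in E(H)$, call the sets $\{v\}\times f$ with
$v\in e$ the \emph{rows} of $e\times f$, and the sets $e\times\{x\}$ with
$x\in f$ its \emph{columns}. A subset of $e\times f$ has projections $e$ and
$f$ precisely when it meets every row and every column. Therefore a coloring
of $G\times H$ is proper if and only if
\begin{equation}
 \begin{gathered}
 \text{for all $e\in E(G)$, all $f\in E(H)$, and every color $i$,}\\
 \text{some row or column of $e\times f$ has no vertex of color $i$.}
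 \end{gathered}
 \label{eq:rows}
\end{equation}
The next proposition shows that the value $3$ in Theorem~\ref{thm:hyper}
cannot be lowered. We claim no novelty for it.

\begin{proposition}
\label{prop:two}
If $G\times H$ is $2$-colorable, then so is $G$ or $H$.
\end{proposition}

\begin{proof}
Fix a proper $2$-coloring of $G\times H$, and assume that $G$ is not
$2$-colorable. List the edges of $G$ as $e_1,\ldots,e_m$. For each
$x\in V(H)$, some set $e_j\times\{x\}$ is monochromatic. Let $j(x)$ be the
least such index, and give $x$ the color of $e_{j(x)}\times\{x\}$.

Let $f\in E(H)$. Choose $x\in f$ with $j=j(x)$ as small as possible, and let
$i$ be the color of $x$. Every row of $e_j\times f$ contains the color $i$. By
\eqref{eq:rows}, some column $e_j\times\{y\}$ with $y\in f$ avoids $i$, and is
therefore monochromatic in the other color. The choice of $x$ gives $j(y)=j$.
Hence $x$ and $y$ have different colors, and the coloring of $H$ is proper.
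\end{proof}

Let $S^d$ be the unit sphere in $\R^{d+1}$, with coordinates
$z=(z_0,\ldots,z_d)$. In every dimension, we write $p=(1,0,\ldots,0)$ and call
this point the \emph{pole}. A map $t$ on $S^d$ is \emph{odd} if $t(-z)=-t(z)$,
and \emph{even} if $t(-z)=t(z)$.

A \emph{palette system} on $S^d$ for a hypergraph $G$ assigns a nonempty set
$C_v(z)\subseteq\{1,2,3\}$ to each $v\in V(G)$ and $z\in S^d$, in such a way
that all the sets $\{z:i\in C_v(z)\}$ are closed. An ordered pair $(x,y)$ of
points of $S^d$ is \emph{safe} if, for every edge $e$ of $G$ and every
$i\in\{1,2,3\}$, at least one of the following holds:
\begin{enumerate}
\item[(a)] $i\notin C_v(x)$ for all $v\in e$;
\item[(b)] $i\notin C_v(y)$ for all $v\in e$;
\item[(c)] $i\notin C_v(x)\cup C_v(y)$ for some $v\in e$.
\end{enumerate}
The safe pairs form an open subset of $S^d\times S^d$, and $(x,y)$ is safe
exactly when $(y,x)$ is. The first factors in our two theorems are supplied by
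the following lemmas.

\begin{lemma}
\label{lem:hyper}
For all positive integers $k$ and $d$, there is a $3$-uniform hypergraph $G$
with $\chi(G)\ge k$ and a palette system on $S^d$ such that
\begin{enumerate}
\item[(i)] $(z,-z)$ is safe for every $z\in S^d$;
\item[(ii)] $C_v(p)=\{1\}$ and $C_v(-p)=\{2\}$ for every $v\in V(G)$.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:directed}
For all positive integers $k$ and $d$, there is an oriented graph $D$ with
$\dchi(D)\ge k$ and continuous odd functions $t_v:S^d\to\R$, for $v\in V(D)$,
such that
\begin{enumerate}
\item[(i)] for every $z\in S^d$, the arcs $u\to v$ with $t_u(z)t_v(z)\le0$
contain no directed cycle;
\item[(ii)] $t_v(p)>0$ for every $v\in V(D)$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Section~\ref{sec:proofs} by induction on $k$, and
condition (ii) is needed only for that induction. We also use three auxiliary
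facts from that section. Nearly antipodal pairs of points form a graph of
large chromatic number (Proposition~\ref{prop:borsuk}). Height functions on a
varying acyclic digraph can be chosen continuously
(Proposition~\ref{prop:heights}). Finally, a large complete bipartite graph
has an orientation in which any two large sets, one from each side, span a
directed cycle (Proposition~\ref{prop:bipartite}).

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Apply Lemma~\ref{lem:hyper} with $k=d=n$, and call the resulting hypergraph
$G_0$. Proposition~\ref{prop:borsuk}, applied to the open set of safe pairs,
gives a graph $H_0$ with $V(H_0)\subseteq S^n$ and $\chi(H_0)\ge n+2$ in which
every edge is a safe pair.

Give the vertex $(v,x)$ of $G_0\times H_0$ the least color in $C_v(x)$. Let
$e\in E(G_0)$, let $f=\{x,y\}\in E(H_0)$, and let $i$ be a color. Since
$(x,y)$ is safe, one of (a), (b), and (c) holds. In these three cases, the
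color $i$ is missing from the column $e\times\{x\}$, from the column
$e\times\{y\}$, and from a row of $e\times f$, respectively. By
\eqref{eq:rows}, we have $\chi(G_0\times H_0)\le3$.

It remains to make the factors $r$-uniform. For a hypergraph $K$ whose edges
have at most $r$ vertices, let $K^*$ have vertex set
$V(K)\times\{1,\ldots,nr\}$. Its edges are the $r$-element sets whose
projection to $V(K)$ is an edge of $K$. Suppose that $K^*$ is properly colored
with fewer than $n$ colors. Every vertex of $K$ has $r$ copies of one color;
give it such a color. A monochromatic edge of $K$ would lift to a
monochromatic edge of $K^*$, so this coloring of $K$ is proper. Thus
$\chi(K)\ge n$ implies $\chi(K^*)\ge n$.

Put $G=G_0^*$ and $H=H_0^*$. Both are $r$-uniform and have chromatic number at
least $n$. The natural map from $G\times H$ to $G_0\times H_0$ takes edges
onto edges, so $\chi(G\times H)\le3$. Equality follows from
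Proposition~\ref{prop:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
Take $D$ and the functions $t_v$ from Lemma~\ref{lem:directed} with $k=d=n$.
For each arc $u\to v$, the set $\{z:t_u(z)t_v(z)\le0\}$ is closed and
invariant under $z\mapsto-z$. By Proposition~\ref{prop:heights}, there are
continuous even functions $h_v:S^n\to\R$ such that, for every arc $u\to v$,
\begin{equation}
 t_u(z)t_v(z)\le0\quad\Longrightarrow\quad h_v(z)\ge h_u(z)+1.
 \label{eq:height}
\end{equation}
Let $O$ be the set of pairs $(x,y)\in S^n\times S^n$ such that every arc
$u\to v$ of $D$ satisfies
\begin{equation}
 t_u(x)t_v(y)<0\qquad\text{or}\qquad h_v(y)>h_u(x).
 \label{eq:open}
\end{equation}
This set is open. It contains every pair $(z,-z)$, by \eqref{eq:height} and
because $t_v$ is odd and $h_v$ is even. Proposition~\ref{prop:borsuk} gives a
graph $H_0$ with $V(H_0)\subseteq S^n$ and $\chi(H_0)\ge n+2$, such that both
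orderings of each edge belong to $O$.

Choose $M$ and an orientation of $K_{M,M}$ as in
Proposition~\ref{prop:bipartite}. Form $F$ by replacing every vertex $x$ of
$H_0$ with a set $W_x$ of $M$ vertices, and every edge $xy$ with a copy of
this oriented graph between $W_x$ and $W_y$. In a coloring of $F$ with at most
$n$ colors, each $W_x$ has a color that occurs at least $M/n$ times. Since
$\chi(H_0)>n$, the same color is selected for two adjacent vertices of $H_0$.
That color contains a directed cycle. Hence $\dchi(F)>n$.

For $v\in V(D)$ and $w\in W_x$, give $(v,w)$ the first color if $t_v(x)\ge0$
and the second color otherwise. Define its \emph{height} to be $h_v(x)$.
Consider a monochromatic arc $(u,w)\to(v,w')$, where $w\in W_x$ and
$w'\in W_y$. Then $u\to v$ in $D$, the pair $(x,y)$ belongs to $O$, and
$t_u(x)t_v(y)\ge0$. By \eqref{eq:open}, the height strictly increases along
this arc. So neither color contains a directed cycle, and
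$\dchi(D\times F)\le2$. Equality holds because both factors contain directed
cycles.
\end{proof}

In the proof of Theorem~\ref{thm:hyper}, the factor $H_0$ is a graph and $G_0$
is $3$-uniform. Thus the theorem of El-Zahar and Sauer fails as soon as one of
the two factors is allowed to have edges of size three. The factors in
Theorem~\ref{thm:directed} are not tournaments, and we do not decide
Conjecture~\ref{conj:directed} for pairs of tournaments.

\section{Auxiliary results and proofs of Lemmas~\ref{lem:hyper}
and~\ref{lem:directed}}
\label{sec:proofs}

We rely on two classical theorems. In the first, $\girth(\Gamma)$ denotes the
length of a shortest cycle of $\Gamma$.

\begin{theorem}[Erd\H{o}s {\cite{Erdos}}]
\label{thm:erdos}
Given positive integers $a$ and $b$, some graph $\Gamma$ satisfies
$\girth(\Gamma)>a$ and $\chi(\Gamma)>b$.
\end{theorem}

\begin{theorem}[Borsuk--Ulam; see {\cite{Matousek}}]
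\label{thm:BU}
If $\varphi:S^d\to\R^d$ is continuous, then $\varphi(z)=\varphi(-z)$ for some
$z\in S^d$.
\end{theorem}

The graph in the next proposition is a finite Borsuk graph, a construction due
to Erd\H{o}s and Hajnal~\cite{EH}.

\begin{proposition}
\label{prop:borsuk}
Let $O\subseteq S^d\times S^d$ be an open set containing $(z,-z)$ for every
$z$. There is a finite graph $H$ with $V(H)\subseteq S^d$ and
$\chi(H)\ge d+2$ such that $(x,y)\in O$ and $(y,x)\in O$ for every edge $xy$.
\end{proposition}

\begin{proof}
The function $\|x+y\|$ is positive on the compact complement of $O$. Hence
there is $\delta\in(0,1)$ such that $\|x+y\|<2\delta$ implies $(x,y)\in O$.
Let $V(H)$ be a finite subset of $S^d$ such that every point of $S^d$ is at
distance less than $\delta$ from it. Join $x$ and $y$ when $\|x+y\|<2\delta$.
No loop arises, since $\delta<1$.

Suppose that $V_0,\ldots,V_d$ are the classes of a proper coloring of $H$, and
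put
$$
 \psi_i(z)=\sum_{x\in V_i}\max\{0,\delta-\|z-x\|\},\qquad
 \varphi_i(z)=\frac{\psi_i(z)}{\psi_0(z)+\cdots+\psi_d(z)}.
$$
The denominator is positive. Theorem~\ref{thm:BU} gives a point $z$ with
$\varphi_i(z)=\varphi_i(-z)$ for $1\le i\le d$. The same equality holds for
$i=0$, because the functions $\varphi_i$ sum to one. Choose $i$ for which the
common value is positive. There are $x,y\in V_i$ with $\|z-x\|<\delta$ and
$\|z+y\|<\delta$. These two vertices are adjacent, a contradiction.
\end{proof}

The following proposition provides the continuous choices. Its proof uses that
the conditions on a height function are preserved by convex combinations.

\begin{proposition}
\label{prop:heights}
Let $D$ be an oriented graph. For each arc $a$, let $Z_a\subseteq S^d$ be a
closed set with $Z_a=-Z_a$, and put $A(z)=\{a:z\in Z_a\}$.
\begin{enumerate}
\item[(i)] If no set $A(z)$ contains a directed cycle, there are continuous
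even functions $h_v:S^d\to\R$ such that $h_v(z)-h_u(z)\ge1$ for every $z$ and
every arc $u\to v$ in $A(z)$.
\item[(ii)] If the underlying graph of every set $A(z)$ is a forest, the
functions can be chosen so that equality holds for all these arcs.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal A=\{A(z):z\in S^d\}$, which is a finite family. For each
$A\in\mathcal A$, choose real numbers $h_v^A$ that satisfy the required
relation on all arcs of $A$. In case (i), use the positions of the vertices in
a linear ordering in which every arc of $A$ points forward. In case (ii), give
one vertex of each tree the value zero and extend along the edges of the tree.

With the convention $\dist(z,\emptyset)=1$, define
$$
 \psi_A(z)=\prod_{a\notin A}\dist(z,Z_a),\qquad
 h_v(z)=\frac{\sum_{A\in\mathcal A}\psi_A(z)\,h_v^A}
 {\sum_{A\in\mathcal A}\psi_A(z)}.
$$
Each $\psi_A$ is continuous, even, and nonnegative. Since the sets $Z_a$ are
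closed, $\psi_A(z)>0$ if and only if $A(z)\subseteq A$. Taking $A=A(z)$ shows
that the denominator is positive, so $h_v$ is continuous and even. If the arc
$u\to v$ belongs to $A(z)$, then it belongs to every $A$ with $\psi_A(z)>0$.
Therefore $h_v(z)-h_u(z)$ is a convex combination of numbers $h_v^A-h_u^A$
that are at least $1$ in case (i) and equal to $1$ in case (ii).
\end{proof}

The last auxiliary fact is a standard first moment estimate.

\begin{proposition}
\label{prop:bipartite}
For every positive integer $n$, there are an integer $M$ and an orientation of
$K_{M,M}$ in which any two sets of at least $M/n$ vertices, one from each
side, together contain a directed cycle.
\end{proposition}

\begin{proof}
Let $M=nt$, and orient the edges independently and uniformly at random. An
acyclic orientation of $K_{t,t}$ is determined by a linear ordering of its
vertices, so there are at most $(2t)!$ such orientations. There are at most
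$4^{nt}$ ways to choose $t$ vertices from each side. The probability that some
choice induces an acyclic digraph is thus at most $4^{nt}(2t)!\,2^{-t^2}$,
which is less than one for large $t$.
\end{proof}

Both inductions pass from $S^d$ to $S^{d+1}$ by means of the same map. For
$a\in\R^{d+1}$ and $\eta>0$, define $\pi_{a,\eta}:S^d\to S^{d+1}$ by
$$
 \pi_{a,\eta}(z)=\bigl(u,\sqrt{1-u^2}\,z\bigr),
 \qquad\text{where}\quad
 u=\max\{-1,\min\{1,a\cdot z/\eta\}\}.
$$
This map is continuous and odd, and
\begin{equation}
 \pi_{a,\eta}(z)=p\ \text{ if }a\cdot z\ge\eta,\qquad
 \pi_{a,\eta}(z)=-p\ \text{ if }a\cdot z\le-\eta.
 \label{eq:collapse}
\end{equation}
So it takes only the values $p$ and $-p$ outside a thin band around the
hyperplane $a\cdot z=0$.

\subsection{Proof for hypergraphs}
\label{subsec:hyper}

\begin{proof}[Proof of Lemma~\ref{lem:hyper}]
We use induction on $k$, for all $d$ simultaneously. For $k=1$, take one
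vertex $v$ and no edge. Put $1\in C_v(z)$ when $z_0\ge0$, and $2\in C_v(z)$
when $z_0\le0$.

For the induction step, fix $d$. Let $G'$ be a $3$-uniform hypergraph with
$\chi(G')\ge k$, with a palette system $C'$ on $S^{d+1}$ that satisfies (i)
and (ii). By Theorem~\ref{thm:erdos}, there is a graph $\Gamma$ with
$$
 \girth(\Gamma)>2d\qquad\text{and}\qquad\chi(\Gamma)>k.
$$
We may assume that $\Gamma$ has no isolated vertex. For each edge $g$ of
$\Gamma$, take a copy $G_g$ of $G'$, with all copies disjoint from each other
and from $V(\Gamma)$. The hypergraph $G$ consists of these copies, the
vertices of $\Gamma$, and the new edges
$$
 g\cup\{v\}\qquad\bigl(g\in E(\Gamma),\ v\in V(G_g)\bigr).
$$
It is $3$-uniform. In a proper $k$-coloring of $G$, some edge $g$ of $\Gamma$
would be monochromatic. Its color could not occur in $G_g$, leaving only $k-1$
colors for that copy. Hence $\chi(G)\ge k+1$.

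As in~\cite{CHW}, we choose vectors in general position on the moment curve.
Take distinct real numbers $\tau_g$, and let
$a_g=(1,\tau_g,\ldots,\tau_g^d)$ for $g\in E(\Gamma)$. Any $d+1$ of these
vectors are linearly independent, so they have no common orthogonal vector in
$S^d$. By compactness, there is $\eta\in(0,1/3)$ such that
\begin{equation}
 \bigl|\{g\in E(\Gamma):|a_g\cdot z|\le2\eta\}\bigr|\le d
 \qquad\text{for every }z\in S^d.
 \label{eq:few}
\end{equation}
Note also that $a_g\cdot p=1$ for every $g$.

If $v\in V(G_g)$ is the copy of $v'\in V(G')$, set
$$
 C_v(z)=C'_{v'}\bigl(\pi_{a_g,\eta}(z)\bigr).
$$
These palettes are nonempty, and each color occurs on a closed set. Since
$\pi_{a_g,\eta}$ is odd, the edges of $G_g$ satisfy one of (a), (b), and (c)
for every pair $(z,-z)$ and every color. By \eqref{eq:collapse} and condition
(ii) for $C'$,
\begin{equation}
 C_v(z)=\{1\}\ \text{ if }a_g\cdot z\ge\eta,\qquad
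 C_v(z)=\{2\}\ \text{ if }a_g\cdot z\le-\eta.
 \label{eq:signs}
\end{equation}
In particular, condition (ii) holds for $v$.

We next define the palettes of the vertices of $\Gamma$. For $s\in V(\Gamma)$,
let
$$
 m_s(z)=\min\{|a_g\cdot z|:g\in E(\Gamma),\ s\in g\}.
$$
This function is continuous and even. By \eqref{eq:few}, at most $2d$ vertices
$s$ satisfy $m_s(z)\le2\eta$. Since $\girth(\Gamma)>2d$, these vertices induce
a forest. Orient $\Gamma$ arbitrarily, and apply
Proposition~\ref{prop:heights}(ii) to the sets
$$
 Z_{ss'}=\{z:m_s(z)\le2\eta\text{ and }m_{s'}(z)\le2\eta\}
 \qquad(ss'\in E(\Gamma)).
$$
We obtain continuous even functions $h_s$ with $|h_s(z)-h_{s'}(z)|=1$ for all
$z\in Z_{ss'}$. Put
$$
 J_i=\Bigl[\tfrac{2(i-1)}3,\tfrac{2i}3\Bigr]+2\Z,\qquad
 \Phi_s(z)=\{i\in\{1,2,3\}:h_s(z)\in J_i\}.
$$
The closed sets $J_1,J_2,J_3$ cover $\R$, and none contains two numbers that
differ by $1$. Thus $\Phi_s(z)$ is nonempty, $\Phi_s(-z)=\Phi_s(z)$, and
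\begin{equation}
 \Phi_s(z)\cap\Phi_{s'}(z)=\emptyset
 \qquad\text{for }ss'\in E(\Gamma)\text{ and }z\in Z_{ss'}.
 \label{eq:disjoint}
\end{equation}

Consider the closed sets
$$
 P=\{z:\min_g a_g\cdot z\ge3\eta\},\qquad
 Q=\{z:\min_g a_g\cdot z\le3\eta,\ \max_g a_g\cdot z\ge-3\eta\}.
$$
The sets $P$, $-P$, and $Q$ cover $S^d$. Moreover, $P\cap(-P)=\emptyset$ and
$Q=-Q$, while $p\in P$ and $p\notin Q$. Let $C_s(z)$ consist of the colors
supplied by the following rules:
\begin{enumerate}
\item[(R1)] every color in $\Phi_s(z)$, if $m_s(z)\le2\eta$;
\item[(R2)] the color $1$ if $z\in P$, and the color $2$ if $z\in-P$;
\item[(R3)] the color $3$, if $z\in Q$ and $m_s(z)\ge2\eta$.
\end{enumerate}
At least one rule supplies a color at every point, and each color is supplied
on a closed set. Since $m_s(\pm p)=1>2\eta$, we have $C_s(p)=\{1\}$ and
$C_s(-p)=\{2\}$. So $C$ is a palette system satisfying (ii).

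To prove (i), it remains to consider a point $z$ and a new edge
$e=\{s,s',v\}$, where $g=ss'$ and $v\in V(G_g)$.

Suppose first that $z\in P\cup(-P)$. By symmetry, assume that $z\in P$. Then
(R1) applies to neither $s$ nor $s'$ at $z$ or at $-z$. Together with
\eqref{eq:signs}, this gives
$$
 C_w(z)\subseteq\{1,3\}\quad\text{and}\quad C_w(-z)\subseteq\{2,3\}
 \qquad\text{for all }w\in e.
$$
Hence (a) holds for the color $2$ and (b) holds for the color $1$. Also,
$C_v(z)\cup C_v(-z)=\{1,2\}$, so (c) holds for the color $3$.

Now suppose that $z\notin P\cup(-P)$. For $w\in e$, write
$L_w=C_w(z)\cup C_w(-z)$. Rule (R2) supplies no color at $z$ or at $-z$. For
$w\in\{s,s'\}$, we therefore have
$$
 L_w=
 \begin{cases}
 \Phi_w(z),&m_w(z)<2\eta,\\
 \Phi_w(z)\cup\{3\},&m_w(z)=2\eta,\\
 \{3\},&m_w(z)>2\eta.
 \end{cases}
$$
It follows that $L_s\cap L_{s'}\subseteq\{3\}$. Indeed, if $z\in Z_{ss'}$ this
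is a consequence of \eqref{eq:disjoint}, and otherwise one of the two sets
equals $\{3\}$. Thus (c) holds for the colors $1$ and $2$. For the color $3$,
there are two possibilities. If $|a_g\cdot z|\ge\eta$, then $L_v=\{1,2\}$ by
\eqref{eq:signs}. If $|a_g\cdot z|<\eta$, then $m_s(z)$ and $m_{s'}(z)$ are
both less than $\eta$. In that case $L_s=\Phi_s(z)$ and $L_{s'}=\Phi_{s'}(z)$,
and these sets are disjoint by \eqref{eq:disjoint}. Either way, some vertex
$w\in e$ has $3\notin L_w$. This proves (i) and completes the induction.
\end{proof}

\subsection{Proof for digraphs}
\label{subsec:directed}

The digraphs below are obtained by repeated substitution into directed cycles,
a standard way to increase the dichromatic number. The lengths of the cycles
are chosen according to the dimension of the sphere.

\begin{proof}[Proof of Lemma~\ref{lem:directed}]
Again we use induction on $k$, for all $d$ simultaneously. For $k=1$, take a
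single vertex $v$ and put $t_v(z)=z_0$.

Fix $d$, and let $D'$ be an oriented graph with $\dchi(D')\ge k$, with
functions $t'_{v'}$ on $S^{d+1}$ that satisfy (i) and (ii). Put $m=2d+2$. Form
$D$ from disjoint copies $D_1,\ldots,D_m$ of $D'$ by adding all arcs from
$D_j$ to $D_{j+1}$ for $1\le j<m$, and all arcs from $D_m$ to $D_1$. Since
$m\ge4$, the result is an oriented graph.

Suppose that $D$ is colored with $N$ colors and has no monochromatic directed
cycle. Each copy uses at least $k$ colors. No color occurs in all $m$ copies,
since one vertex from each copy would form a directed cycle. Counting the
pairs consisting of a copy and a color used in it gives $mk\le(m-1)N$. Hence
$\dchi(D)\ge k+1$.

Let $a_j=(1,j,j^2,\ldots,j^d)$ for $1\le j\le m$. For each $z\in S^d$, the
polynomial $z_0+z_1X+\cdots+z_dX^d$ is nonzero and has at most $d$ real roots.
These roots meet at most $2d$ of the $2d+1$ intervals $[j,j+1]$ with
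$1\le j<m$. So there is an index $j<m$ for which $a_j\cdot z$ and
$a_{j+1}\cdot z$ are nonzero and have the same sign. In other words, the
continuous function
$$
 \mu(z)=\max_{1\le j<m}\ \max_{b\in\{-1,1\}}\
 \min\{b\,a_j\cdot z,\ b\,a_{j+1}\cdot z\}
$$
is positive on $S^d$. Choose $\eta\in(0,1)$ with $\eta\le\mu(z)$ for all $z$.

If $v\in V(D_j)$ is the copy of $v'\in V(D')$, set
$$
 t_v(z)=t'_{v'}\bigl(\pi_{a_j,\eta}(z)\bigr).
$$
This function is continuous and odd. By \eqref{eq:collapse} and condition (ii)
for $D'$, it is positive when $a_j\cdot z\ge\eta$ and negative when
$a_j\cdot z\le-\eta$. Since $a_j\cdot p=1$, condition (ii) holds for $D$.

Finally, fix $z\in S^d$, and suppose that the arcs $u\to v$ with
$t_u(z)t_v(z)\le0$ contain a directed cycle. This cycle does not lie in a
single copy $D_j$, by condition (i) for $D'$ at the point $\pi_{a_j,\eta}(z)$.
Arcs between different copies only lead to the next copy in the cyclic order.
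Consequently, the cycle contains an arc from $D_j$ to $D_{j+1}$ for every
$j<m$. But $\mu(z)\ge\eta$, so there is an index $j<m$ for which the numbers
$t_v(z)$, with $v\in V(D_j)\cup V(D_{j+1})$, are all positive or all negative.
Every arc $u\to v$ from $D_j$ to $D_{j+1}$ then has $t_u(z)t_v(z)>0$. This
contradiction proves (i).
\end{proof}

\end{document}
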